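\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\I{\mathcal{I}}
\def\II{\mathrm{II}}
\def\w{\wedge}

\begin{document}

\title{Stability and instability\\ of minimal coassociative submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
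\maketitle

\begin{abstract}
Pacini and Raffero proved a stability theorem for coassociative submanifolds of closed $G_2$ structures satisfying Bryant's quadratic condition. It has two restrictions: the submanifold is totally geodesic, and it varies only within its moduli space. We show that, in a compact ambient manifold, either restriction can be removed, but not both. We also extend their second variation formula to all $G_2$ structures, describe the universal covers of compact Extremally Ricci-Pinched manifolds, and construct such manifolds which are not locally homogeneous.
\end{abstract}

\section{Introduction}\label{s:intro}
Let $\phi$ be a closed $G_2$ structure on a 7-manifold $M$. Set $\psi\coloneqq\star\phi$ and let $\tau$ be the torsion form, defined by $d\psi=\tau\w\phi$. If $\tau=0$, compact coassociative submanifolds minimize volume \cite{HL}. We ask how much of this survives when $\tau\neq0$.

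\paragraph{Stability in the presence of torsion.}
Let $\Sigma$ be a compact minimal coassociative submanifold; throughout, submanifolds are immersed and connected. Write $\I(Z)$ for the second variation of volume along a normal field $Z$. The coassociative deformations of $\Sigma$ form a moduli space $\mathcal M$, and $Z$ is tangent to it when the self-dual form $\iota_Z\phi_{|\Sigma}$ is closed.

The main theorem of Pacini and Raffero \cite[Theorem 3.4]{PR} expresses $\I$ in terms of $\tau$, extending the torsion-free formula of \cite{McLean,LV}. They apply it to structures with non-vanishing torsion satisfying Bryant's \emph{quadratic condition}
\begin{equation}\label{eq:quadratic}
d\tau=\tfrac{1+\lambda}{7}|\tau|^2\phi+\lambda\star(\tau\w\tau),\qquad\lambda\in\R.
\end{equation}
For $|\lambda|<1/\sqrt{21}$ they obtain $\I(Z)>0$ for $Z\neq0$ \cite[Corollary 4.3]{PR}, under two restrictions:
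\begin{enumerate}[$\bullet$]
\item $\Sigma$ is totally geodesic;
\item $Z$ belongs to the finite-dimensional space $T_\Sigma\mathcal M$.
\end{enumerate}
We know of no later improvement. The natural question is whether every minimal coassociative is stable, as minimal Lagrangians are in K\"ahler manifolds with $\Ric\leq0$ \cite{Oh}.

\paragraph{The main result.}
A structure satisfying \eqref{eq:quadratic} with $\lambda=\frac16$ is called \emph{Extremally Ricci-Pinched} (ERP). We say it has \emph{positive type} if moreover $\tau^3=0$ and $|\tau|$ is a non-zero constant. By \cite{Bryant}, on a compact manifold every structure satisfying \eqref{eq:quadratic} with $\tau\not\equiv0$ is ERP of positive type, and has $\Ric\leq0$.

\begin{thm}\label{thm:main}
Let $M$ be a compact manifold with a closed $G_2$ structure satisfying the quadratic condition or, more generally, a complete ERP manifold of positive type. Let $\Sigma$ be a compact minimal coassociative submanifold.
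\begin{enumerate}[(i)]
\item $\I(Z)\geq0$ for every $Z\in T_\Sigma\mathcal M$.
\item If $\Sigma$ is totally geodesic, or merely $\tau_{|\Sigma}=0$, then for every normal field $Z$
\[
\I(Z)\geq\frac{|\tau|^2}{576}\int_\Sigma|Z|^2\vol.
\]
\item There exist such $M$ and $\Sigma$, with $M$ compact, and a normal field $Z$ with $\I(Z)<0$.
\end{enumerate}
\end{thm}

Equality occurs in (i) for the torus fibrations studied in \cite{PR}. We make no claim that the constant in (ii) is optimal. Several other results appear along the way.
\begin{enumerate}[1.]
\item Theorem \ref{thm:secvar} is a second variation formula which requires neither $d\phi=0$ nor minimality. Corollary \ref{cor:range} enlarges the range $|\lambda|<1/\sqrt{21}$ of \cite{PR} to $-\frac6{13}<\lambda<\frac25$, without assuming completeness.
\item Building on Baraglia \cite{Baraglia}, Ball \cite{Ball} showed that one class of ERP structures corresponds to maximal submanifolds of the pseudo-hyperbolic space $\HH^{3,2}$. He also found local examples outside this class. Theorem \ref{thm:structure} shows that all complete examples of positive type lie inside it.
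\item The manifolds in (iii) are not locally homogeneous. According to \cite{Kennon}, all compact ERP manifolds known so far are.
\end{enumerate}

Section \ref{s:second} contains the variation formulae and Section \ref{s:erp} the structure theorem. Parts (i) and (ii) are proved in Section \ref{s:stability}, and part (iii) in Section \ref{s:unstable}. Section \ref{s:examples} shows that (ii) fails without completeness. It also decides the stability of the fibres in Fern\'andez's nilmanifold, which was left open in \cite{PR}.

\section{Variation formulae}\label{s:second}
We use the conventions of \cite{Bryant,PR}. In an adapted frame
\[
\phi=e^{123}+\sum_{i=1}^3e^i\w\omega_i,\qquad
\psi=e^{4567}+e^{23}\w\omega_1+e^{31}\w\omega_2+e^{12}\w\omega_3,
\]
where $\omega_1=e^{45}+e^{67}$, $\omega_2=e^{46}-e^{57}$, $\omega_3=-e^{47}-e^{56}$.

\paragraph{Arbitrary $\mathbf{G_2}$ structures.}
Wedging with $\phi$ is an isomorphism $\Lambda^2\to\Lambda^5$, so $d\psi=\tau\w\phi$ defines a 2-form $\tau$ for any $G_2$ structure. Given a normal field $Z$ along a coassociative $\Sigma$, define the following forms on $\Sigma$:
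\[
\alpha\coloneqq\iota_Z\phi,\qquad\theta\coloneqq\iota_Z\tau,\qquad
\gamma_Z(X,Y)\coloneqq\alpha((\nabla_XZ)^\top,Y)+\alpha(X,(\nabla_YZ)^\top).
\]
Recall that $Z\mapsto\alpha$ identifies the normal bundle $N$ with $\Lambda^2_+(\Sigma)$. The proof below follows the method of \cite{LV,PR}.

\begin{thm}\label{thm:secvar}
Let $\phi$ be any $G_2$ structure and let $\Sigma$ be coassociative. Let $\Sigma_t$ be a compactly supported variation with normal initial velocity $Z$ and initial acceleration $A$. Then
\begin{align*}
\frac{d^2}{dt^2}\Vol(\Sigma_t)_{|t=0}=\int_\Sigma&|d\alpha+\iota_Zd\phi|^2\vol+\theta\w(2d\alpha+\iota_Zd\phi)+\iota_Zd\tau\w\alpha\\
&+\tau\w(\gamma_Z+\iota_Z\nabla_Z\phi+\iota_A\phi),
\end{align*}
where all forms are restricted to $\Sigma$. Moreover $\Sigma$ is minimal if and only if $\tau_{|\Sigma}$ is anti-self-dual, and in that case the last two terms vanish.
\end{thm}
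\begin{proof}
Every 4-plane $\pi$ satisfies $|\psi_{|\pi}|^2+|\phi_{|\pi}|^2=1$ \cite{HL}. The pull-back of $\phi$ from $\Sigma_t$ is $t(d\alpha+\iota_Zd\phi)+O(t^2)$. Hence
\begin{equation}\label{eq:expansion}
\Vol(\Sigma_t)=\int_{\Sigma_t}\psi+\frac{t^2}2\int_\Sigma|d\alpha+\iota_Zd\phi|^2\vol+O(t^3).
\end{equation}
If $Z_t$ is the velocity, then
\[
\frac d{dt}\int_{\Sigma_t}\psi=\int_{\Sigma_t}\iota_{Z_t}d\psi=\int_{\Sigma_t}\iota_{Z_t}\tau\w\phi+\tau\w\iota_{Z_t}\phi.
\]
At $t=0$ this equals $\int\tau\w\alpha$, which gives the criterion for minimality. The pull-backs of $\tau$ and $\iota_{Z_t}\phi$ have initial derivatives $d\theta+\iota_Zd\tau$ and $\gamma_Z+\iota_Z\nabla_Z\phi+\iota_A\phi$. Differentiating once more, and using $\int d\theta\w\alpha=\int\theta\w d\alpha$, we obtain the formula. Finally $\nabla_Z\phi=\iota_Y\psi$ for some vector $Y$, and the model shows that $\iota_Z\iota_Y\psi$ and $\iota_A\phi$ restrict to self-dual forms.
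\end{proof}

\paragraph{Closed $\mathbf{G_2}$ structures.}
From now on $d\phi=0$. For minimal $\Sigma$ we recover the formula of \cite{PR}:
\begin{equation}\label{eq:PR}
\I(Z)=\int_\Sigma|d\alpha|^2\vol+2\theta\w d\alpha+\iota_Zd\tau\w\alpha+\tau\w\gamma_Z.
\end{equation}

\begin{lem}\label{l:algebra}
A coassociative $\Sigma$ is minimal if and only if $\tau_{|N}=0$. In this case
\[
\iota_Z\star(\tau\w\tau)\w\alpha=\big(2|\theta|^2-(|\tau|^2-|\tau_{|\Sigma}|^2)|Z|^2\big)\vol,\qquad|\theta|^2\leq\tfrac23|\tau|^2|Z|^2.
\]
If $\Sigma$ is totally geodesic then $\tau_{|\Sigma}=0$.
\end{lem}
\begin{proof}
Take $N=\langle e_1,e_2,e_3\rangle$ and $Z=e_1$. Write $\tau=\tau_{|N}+\sum e^i\w\theta_i+\tau_{|\Sigma}$, so that $\theta=\theta_1$. Since $\tau\in\Lambda^2_{14}$, it is orthogonal to every $\iota_v\phi$. For $v\in N$ this says $\tau(e_2,e_3)=-\tau_{|\Sigma}\cdot\omega_1$, and cyclically, proving the first claim.

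For $v\in T\Sigma$ it says that the vectors $y_i\coloneqq J_i\theta_i^\sharp$ have sum zero, where $\omega_i=g(J_i\cdot,\cdot)$ and $J_1J_2=-J_3$. Thus $|\theta_1|^2\leq2|\theta_2|^2+2|\theta_3|^2$, which gives the inequality. If $\tau_{|N}=0$, the coefficient of $\vol$ in $\iota_{e_1}\star(\tau\w\tau)\w\omega_1$ is
\[
-2\omega_1(\theta_2^\sharp,\theta_3^\sharp)=2\,y_2\cdot y_3=|\theta_1|^2-|\theta_2|^2-|\theta_3|^2,
\]
as claimed.

If $\Sigma$ is totally geodesic and $X\in T\Sigma$, differentiating $\phi_{|\Sigma}=0$ gives $(\nabla_X\phi)_{|\Sigma}=0$. Now $\nabla_X\phi$ is a non-zero constant times $(\iota_X\tau)^\sharp\lrcorner\,\psi$, so $(\iota_X\tau)^\sharp$ is normal.
\end{proof}

Recall from \cite[Section 3 and Proposition 4.4]{PR} that $d\tau=\frac12\star(\tau\w\tau)-\frac12\mathrm i(\Ric)$, where the 3-form $\mathrm i(\Ric)$ satisfies $\iota_Z\mathrm i(\Ric)\w\alpha=(4\Ric(Z,Z)+2|Z|^2\tr_\Sigma\Ric)\vol$, and that $\tr\Ric=-\frac12|\tau|^2$. By the lemma, the first-order terms of \eqref{eq:PR} then complete to a square:
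\[
\I(Z)=\int_\Sigma\Big(|d\alpha+\star_\Sigma\theta|^2+\big(\tr_N\Ric+\tfrac12|\tau_{|\Sigma}|^2\big)|Z|^2-2\Ric(Z,Z)\Big)\vol+\tau\w\gamma_Z.
\]
When $\tau_{|\Sigma}=0$, only the square and the Ricci terms remain. Substituting \eqref{eq:quadratic} in \eqref{eq:PR} instead, the lemma yields the following.

\begin{cor}\label{cor:range}
Assume the quadratic condition. Let $\Sigma$ be compact and coassociative, with $\tau_{|\Sigma}=0$. For $Z\in T_\Sigma\mathcal M$,
\[
\I(Z)=\int_\Sigma\Big(\tfrac{2-5\lambda}7|\tau|^2|Z|^2+2\lambda|\theta|^2\Big)\vol
\geq\min\Big\{\tfrac{2-5\lambda}7,\tfrac{6+13\lambda}{21}\Big\}\int_\Sigma|\tau|^2|Z|^2\vol.
\]
In particular, $\Sigma$ is strictly stable within $\mathcal M$ if $-\frac6{13}<\lambda<\frac25$.
\end{cor}

\section{Complete ERP structures}\label{s:erp}
Let $\phi$ be ERP of positive type. We rescale so that $|\tau|^2=18$ and set $u\coloneqq\tau/3$. Since $\tau^3=0$, there are adapted frames in which $u=e^{45}-e^{67}$. Put $\nu\coloneqq e^{123}$ and $\mu\coloneqq e^{4567}=-\frac12u\w u$. The structure equations read
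\begin{equation}\label{eq:erp}
\phi=\nu+du,\qquad d\psi=3u\w\nu.
\end{equation}
Thus $d\nu=0$ and $d\mu=-u\w du=0$, so $P\coloneqq\langle e_1,e_2,e_3\rangle$ and $Q\coloneqq\langle e_4,\dots,e_7\rangle$ are integrable.

\paragraph{The semi-flat model.}
Fix a constant volume form $\mu$ on $\R^4$. The formula $\beta\w\beta'=2\langle\beta,\beta'\rangle\mu$ identifies $\Lambda^2(\R^4)^*$ with $\R^{3,3}$. Let $\HH^{3,2}$ be the quadric $\langle\beta,\beta\rangle=-1$. A spacelike immersion $u:B^3\to\HH^{3,2}$ is \emph{maximal} if its second fundamental form $\II$ is trace-free, that is, if $\Delta u=3u$.

View such a $u$ as a 2-form on $B\times\R^4$. Give $\{b\}\times\R^4$ the metric with volume form $\mu$ for which $du(T_bB)=\Lambda^2_+$, and let $\nu$ be the volume form of $B$. For the appropriate orientation of $B$, $\phi=\nu+du$ is a $G_2$ structure with $\psi=\mu+\star_Bdu$. It satisfies \eqref{eq:erp}, so it is ERP of positive type. These are Ball's structures of type $S$ \cite{Ball}. If $B$ is complete, a theorem of Ishihara \cite{Ishihara} gives
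\begin{equation}\label{eq:ishihara}
|\II|^2\leq6,
\end{equation}
where the norm on the normal bundle of $B$ is given by $-\langle\cdot,\cdot\rangle$.

\begin{thm}\label{thm:structure}
The universal cover of a complete ERP manifold of positive type is, up to scale, the model $B\times\R^4$ defined by a complete maximal immersion $u:B\to\HH^{3,2}$.
\end{thm}

We need a non-compact version of the Ricci-flat, 4-dimensional case of Sekigawa's theorem \cite{Sekigawa}. For a version with assumptions at infinity, see \cite{Ghosh}.

\begin{lem}\label{l:goldberg}
Assume a complete oriented Ricci-flat $4$-manifold carries a closed self-dual form $\sigma_1$ of length $\sqrt2$. Then $\sigma_1$ is parallel and $W^+=0$.
\end{lem}
\begin{proof}
Complete $\sigma_1$ locally to a frame of $\Lambda^2_+$ with $\sigma_i\w\sigma_j=2\delta_{ij}\vol$. Let $A_i$ be the connection forms and $F_1=dA_1+A_2\w A_3$, etc., the curvature forms. Since $\Ric=0$ we have $F_i=\sum w_{ij}\sigma_j$, where $w$ is a non-zero constant times $W^+$, thus symmetric and trace-free. Both triples $\beta=\sigma$ and $\beta=F$ satisfy $d\beta_1=A_3\w\beta_2-A_2\w\beta_3$, and cyclically. It follows that
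\begin{equation}\label{eq:CS}
d(A_2\w\beta_2+A_3\w\beta_3)=F_2\w\beta_2+F_3\w\beta_3+2A_2\w A_3\w\beta_1.
\end{equation}
The equation $d\sigma_1=0$ says that $A_2-iA_3$ has type $(1,0)$ for the almost complex structure in which $\sigma_2+i\sigma_3$ has type $(2,0)$. So $A_2\w\sigma_2+A_3\w\sigma_3=0$, and $A_2\w A_3$ has type $(1,1)$. Taking $\beta=\sigma$ gives $A_2\w A_3\w\sigma_1=w_{11}\vol$, thus $|A_2|^2=|A_3|^2=|w_{11}|$.

Now take $\beta=F$. The form $Y\coloneqq A_2\w F_2+A_3\w F_3$ is globally defined, $|Y|\leq C|w|^{3/2}$, and
\[
dY=2\Big(w_{11}^2+\sum_{i\geq2}\sum_jw_{ij}^2\Big)\vol\geq|w|^2\vol.
\]
Multiply by $\chi^4$, with $\chi$ compactly supported. Stokes' theorem and H\"older's inequality give $\int\chi^4|w|^2\leq C\int|d\chi|^4$. Balls of radius $R$ have volume $O(R^4)$ by Bishop's inequality, so logarithmic cut-off functions make the right-hand side tend to zero. Hence $w=0$, and then $A_2=A_3=0$.
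\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Choose local product coordinates $(b,x)$ for the two foliations, with $\nu=db^{123}$. Then $\mu$ is independent of $b$, and $u$ is a $b$-dependent 2-form in the variables $x$. The forms $u_i\coloneqq\partial u/\partial b^i$ are self-dual and $u_i\w u_j=2g_{ij}\mu$, where $g_{ij}$ is the metric on $P$ and $\det(g_{ij})=1$. Since $\psi=\mu+\sum g^{ij}\iota_{\partial_i}\nu\w u_j$, equations \eqref{eq:erp} give
\[
d_xu=0,\qquad d_x\Big(\sum_jg^{ij}u_j\Big)=0,\qquad\sum_{i,j}\partial_i(g^{ij}u_j)=3u.
\]
\begin{enumerate}[1.]
\item The frame $\partial_i$ extends, as a Bott-parallel frame, along the universal cover of a $Q$-leaf. This cover is complete, and the first two equations say that $(u_1,u_2,u_3)$ is a torsion-free hypersymplectic structure on it. A complete structure of this kind is hyper-K\"ahler, i.e., $g_{ij}$ is constant; see \cite[Section 5]{Liu} and \cite{FY}. Lemma \ref{l:goldberg}, applied to $u$ with the opposite orientation, now shows that the leaves are flat and that $u$ is parallel along them.

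\item Thus $g_{ij}(b)$ is a metric on the local leaf space, and for each $x$ the map $b\mapsto u(b,x)$ is a maximal isometric immersion. The components
\[
\II_{ij}=\partial_iu_j-\sum_k\Gamma_{ij}^ku_k-g_{ij}u
\]
are closed and anti-self-dual on each leaf, hence harmonic. By the Gauss equation $|\II|^2$ is determined by the scalar curvature of $g_{ij}$, so it is constant on the leaves. The Bochner formula shows that each $\II_{ij}$ is parallel on them.

\item The leaf metric is determined algebraically by $\mu$ and the $u_i$. Its $b$-derivatives are therefore parallel, so its Levi-Civita connection is independent of $b$. In affine coordinates $x$ for this connection, $u$ depends only on $b$. This is the local model.

\item The fields $\partial/\partial x^k$ span a local system of commuting Killing fields: those sections of $Q$ which are parallel along the leaves and preserve $P$. On the universal cover $\widetilde M$ they are globally defined and complete, so they generate an action of $\R^4$. The dual 1-forms vanishing on $P$ are closed, and integrate to an equivariant map $x:\widetilde M\to\R^4$. Hence $\widetilde M=B\times\R^4$, where $B\coloneqq x^{-1}(0)$ is complete.\qedhere
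\end{enumerate}
\end{proof}

\section{Stability}\label{s:stability}
In this section $M$ is complete ERP of positive type, with $|\tau|^2=18$, and $\Sigma$ is minimal and coassociative. Let $U\subseteq\Sigma$ be the open set on which $T\Sigma\neq Q$.

\begin{lem}\label{l:planes}
Locally, $U$ is a family of open subsets of affine planes $f(s)+L_s\subset\R^4$, parametrized by a surface $S\subset B$. Let $e_1$ be a unit normal to $S$ and $J\coloneqq e_1\times\cdot$. Then $T\Sigma$ and $L_s$ are $J$-invariant, and $u$ vanishes on $L_s$ and on its orthogonal complement $L_s^\perp\subset Q$.
\end{lem}
\begin{proof}
By Lemma \ref{l:algebra}, $u_{|N}=0$. Since $u$ is non-degenerate on $Q$, the projection of $N$ to $Q$ has dimension at most 2, so $N$ contains a unit vector $e_1\in P$. Being associative, $N=\langle e_1,v,Jv\rangle$. On $U$ its projection to $Q$ is therefore a complex line on which $u$ vanishes. The orthogonal complement of this line is $L\coloneqq T\Sigma\cap Q$, and $u_{|L}=0$ because $u$ is anti-self-dual.

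The projection $U\to B$ thus has rank 2, and its local image is a surface $S$ with normal $e_1$. Each fibre is a complex curve in $(\R^4,J)$ on which $u$ vanishes. The complex lines on which $u$ vanishes form a circle in $\mathbb{CP}^1$, so the holomorphic Gauss map of the fibre is locally constant.
\end{proof}

On $U$, then, $T\Sigma$ is the sum of $L_s$ and the graph of a linear map $F:TS\to L_s^\perp$. Along each fibre $F$ is an affine function, whose linear part is the derivative of $s\mapsto L_s$.

\paragraph{Variations within the moduli space.}
The strategy is to show that $\Sigma$ has local translation symmetries, and that its coassociative deformations inherit them.

\begin{prop}\label{prop:symmetry}
Assume $\Sigma$ is compact and $U\neq\emptyset$. Then $U$ is dense, and on the universal cover $\widetilde\Sigma$ all $L_s$ equal one plane $L\subset\R^4$. Translations define a proper isometric action of $L$ on $\widetilde\Sigma$, normalized by $\pi_1(\Sigma)$.
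\end{prop}
\begin{proof}
Along a straight line in a fibre, $|F|^2$ is a convex polynomial of degree at most 2. The sets $\{|F|\leq C\}\subset U$ are compact, so such lines remain in $U$ for all time. They define a flow on the unit circle bundle of $T\Sigma\cap Q$ over $U$. This flow preserves the product of $\vol_S\w\vol_L$ with angular measure, which is finite because $\vol_S\w\vol_L\leq\vol_\Sigma$. By Poincar\'e recurrence, $|F|^2$ is constant along almost every line. Hence $s\mapsto L_s$ is locally constant.

Constant vector fields on $\R^4$ are Killing fields of $\widetilde M$, so their normal components are Jacobi fields on $\widetilde\Sigma$. By unique continuation, such a field is tangent to $\widetilde\Sigma$ everywhere if it is tangent on an open set. It follows that $U$ is dense and that $L_s$ is the space $L$ of all constant fields tangent to $\widetilde\Sigma$. These fields are complete on $\widetilde\Sigma$, and the remaining claims follow.
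\end{proof}

The next lemma is of a type familiar in the theory of collapsing, cf.~\cite{Lott}.

\begin{lem}\label{l:harmonic}
In the above situation, every harmonic form on $\Sigma$ lifts to an $L$-invariant form.
\end{lem}
\begin{proof}
Set $\Gamma\coloneqq\pi_1(\Sigma)$. Let $G$ be the closure of $\Gamma L$ in the isometry group of $\widetilde\Sigma$, and $G_0$ its identity component. Then $\Gamma$ and $\Gamma_0\coloneqq\Gamma\cap G_0$ are cocompact lattices in $G$ and $G_0$, and $\Gamma_0L$ is dense in $G_0$.

Auslander's theorem \cite[Theorem 8.24]{Rag} states that the closure of the image of a discrete subgroup, modulo a closed connected solvable normal subgroup, has solvable identity component. So $G_0$ is solvable. Mostow's theorem \cite[Theorem 3.3]{Rag} then states that the product of $\Gamma_0$ with the nilradical of $G_0$ is closed. The nilradical contains $L$, so it is all of $G_0$.

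Stabilizers in $G_0$ are compact, hence central. Each $\Gamma_0\backslash G_0p$ is therefore a compact nilmanifold, whose cohomology is computed by $G_0$-invariant forms \cite{Nomizu}. Passing to a finite quotient, $G$-invariant forms compute the cohomology of $\Gamma\backslash Gp$. By radial retraction the same is true of its invariant tubular neighbourhoods. The $G$-invariant and the $\Gamma$-invariant forms thus define quasi-isomorphic complexes of fine sheaves on $G\backslash\widetilde\Sigma$. Hence every cohomology class of $\Sigma$ has a $G$-invariant representative.

It follows that averaging over $\Gamma\backslash G$ acts as the identity on cohomology. It also preserves harmonicity, so it fixes every harmonic form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
If $U=\emptyset$, then $\Sigma$ is calibrated by the closed form $\mu$, so it is stable. Otherwise, let $Z\in T_\Sigma\mathcal M$. The form $\alpha$ is harmonic, so $Z$ is $L$-invariant by Lemma \ref{l:harmonic}. The submanifolds $\widetilde\Sigma_t=\exp(tZ)$ are then all tangent to $L$.

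Fix a basis $v_1,v_2$ of $L$ and consider the function $\eta\coloneqq u(v_1,v_2)$ on $B$. By \eqref{eq:erp},
\[
d\psi(Z_t,X,Y,v_1,v_2)=3\eta\,\nu(Z_t,X,Y).
\]
Along $U$ we have $\eta=0$ and $d\eta=\omega_1(v_1,v_2)e^1$. At $t=0$, the derivative of the pull-back of $\iota_{Z_t}d\psi$ is therefore $3(Z\cdot e_1)^2\vol_S\w\vol_L$. Here $S$ and $L$ carry the complex orientations, which together give the coassociative one. Since $U$ is dense and $d\alpha=0$, \eqref{eq:expansion} expresses $\I(Z)$ as the integral of a non-negative form.
\end{proof}

\paragraph{Arbitrary variations.}
Now assume $\tau_{|\Sigma}=0$. We allow $\Sigma$ to be non-compact and take $Z$ compactly supported. Clearly $U=\Sigma$. Since $u$ pairs $L_s$ with $L_s^\perp$ non-degenerately, $F=0$. Up to translation, $\Sigma$ is thus locally a product $S\times L$ with $L$ constant. Passing to a double cover, we may assume that $e_1$ is globally defined.

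Choose adapted frames, constant along $L$, with $TS=\langle e_2,e_3\rangle$, $L=\langle e_4,e_5\rangle$ and $u=e^{46}+e^{57}$. Then $du(e_i)=\omega_i$, and $\II$ takes values in the span of the unit vectors $u'\coloneqq e^{47}-e^{56}$ and $u''\coloneqq e^{45}-e^{67}$. On $L$ write $e^{45}=c\,dx^{12}$, where $c$ is a positive function on $S$, and set $\kappa\coloneqq d\log c$.

Write $Z=ze_1+w$ with $w=w_6e_6+w_7e_7$. We view $w$ as a function with values in $\R^4/L$, and denote by $\partial_iw$ its derivative along $e_i$. Let $\beta$ be a 2-form on $\R^4$ which depends on $s\in S$ and vanishes on $L$. We define a 1-form $\beta(w)$ and a function $m(\beta)$ by
\[
\beta(w)\coloneqq\iota_w\beta_{|L},\qquad d_L(\beta(w))=m(\beta)\,e^{45}.
\]
Both vanish for $\beta=e^{67}$, while
\begin{equation}\label{eq:table}
\begin{aligned}
\omega_2(w)&=-w_6e^4+w_7e^5,&\omega_3(w)&=w_7e^4+w_6e^5,\\
u(w)&=-w_6e^4-w_7e^5,&u'(w)&=-w_7e^4+w_6e^5.
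\end{aligned}
\end{equation}
We have $\alpha=z(e^{23}+e^{45})+\alpha_w$, where $\alpha_w=-e^2\w\omega_2(w)-e^3\w\omega_3(w)$. Since $d(du)=0$,
\begin{equation}\label{eq:dalpha}
d\alpha=(a+q)\w e^{23}+(b+p)\w e^{45},
\end{equation}
where
\[
a\coloneqq d_Lz,\quad b\coloneqq d_Sz+z\kappa,\quad p\coloneqq m(\omega_2)e^2+m(\omega_3)e^3,\quad q\coloneqq\omega_2(\partial_3w)-\omega_3(\partial_2w).
\]
Let $J$ act on $L^*$ by $Je^4=e^5$ and set $\hat w\coloneqq Ju(w)$, so that $|\hat w|=|w|$. As $\theta=3u(w)$ and $\iota_Zd\tau=3(\alpha-ze^{23})$, formula \eqref{eq:PR} becomes
\begin{equation}\label{eq:I1}
\I(Z)=\int_\Sigma|a+q|^2+|b+p|^2+6\,\hat w\cdot(a+q)+3z^2+6|w|^2.
\end{equation}

\begin{lem}\label{l:parts}
Set $\beta_0\coloneqq3u-\Delta_Su+du(\kappa^\sharp)$. Then, for any globally defined $\beta$ as above,
\begin{align}
\int|p|^2&=\int m(u)^2+m(u')^2,&\int z\,m(\beta)&=\int J\beta(w)\cdot a,\label{eq:parts1}\\
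\int\hat w\cdot q&=-\int|w|^2,&\int a\cdot q+b\cdot p&=\int z\,m(\beta_0-3u).\label{eq:parts2}
\end{align}
\end{lem}
\begin{proof}
For \eqref{eq:parts1}, apply Stokes' theorem to $(w_6\,d_Lw_7-w_7\,d_Lw_6)\w e^{23}$ and to $z\,\beta(w)\w e^{23}$.

Next, $d(u(w))=-\alpha_w+\sum_{i=2,3}e^i\w u(\partial_iw)+m(u)e^{45}$. By \eqref{eq:table}, $u(v)\w\omega_i(w)$ is symmetric in $v,w$ for $i=2,3$. Hence $d(u(w))\w\alpha_w=(-2|w|^2-\hat w\cdot q)\vol$. On the other hand $u(w)\w d\alpha_w=(\hat w\cdot q)\vol$. These two forms have the same integral, which proves the third identity.

Finally set $\sigma\coloneqq e^3\w\omega_2(w)-e^2\w\omega_3(w)$ and $q'\coloneqq\omega_2(\partial_2w)+\omega_3(\partial_3w)$. Then $Jq'=q$ and
\[
d\sigma=e^{23}\w\big((\Delta_Su)(w)+q'\big)-\big(m(\omega_2)e^3-m(\omega_3)e^2\big)\w e^{45}.
\]
The identity $\int dz\w d\sigma=0$ thus reads $\int a\cdot q+d_Sz\cdot p=-\int z\,m(\Delta_Su)$. It remains to add $\int z\,\kappa\cdot p$ to both sides.
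\end{proof}

Substituting in \eqref{eq:I1}, we find
\begin{equation}\label{eq:I2}
\I(Z)=\int_\Sigma|a|^2+|b|^2+|p|^2+|q|^2+3z^2+2z\,m(\beta_0).
\end{equation}
Formulae \eqref{eq:dalpha}--\eqref{eq:I2} hold in any semi-flat model, complete or not. Completeness of $B$ serves to control the last term.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Lemma \ref{l:algebra} we may assume $\tau_{|\Sigma}=0$. Let $h$ be the $u'$-component of $\II(e_1,e_1)$. By maximality, $\Delta_Su$ equals $2u-\II(e_1,e_1)$ plus a multiple of $\omega_1$. It also vanishes on $L$, because $u_{|L}=0$ along $S$. Therefore
\[
\beta_0\equiv u+hu'+\kappa_2\omega_2+\kappa_3\omega_3\pmod{e^{67}}.
\]
Differentiating $\omega_{1|L}=c\,dx^{12}$ along $S$ shows that $\kappa_i$ is the $u''$-component of $\II(e_1,e_i)$. Since $\II$ is symmetric and trace-free, \eqref{eq:ishihara} gives $\frac32h^2+2|\kappa|^2\leq6$, that is,
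\[
4+h^2+\tfrac43|\kappa|^2\leq8.
\]
Set $\beta\coloneqq\beta_0+u$. By \eqref{eq:table} and the Cauchy--Schwarz inequality,
\[
m(\beta)^2\leq8\big(m(u)^2+m(u')^2+\tfrac34|p|^2\big),\qquad
|\beta(w)|\leq\big(\sqrt{4+h^2}+|\kappa|\big)|w|\leq\sqrt{14}\,|w|.
\]
Using \eqref{eq:parts1}, we obtain two bounds on $Y\coloneqq\int z\,m(\beta)$ in terms of $L^2$ norms:
\begin{equation}\label{eq:Y}
|Y|\leq\sqrt{14}\,\|z\|\|p\|,\qquad|Y|\leq\sqrt{14}\,\|a\|\|w\|.
\end{equation}

Put $\tilde q\coloneqq q+\hat w$. Lemma \ref{l:parts} gives $\|q\|^2=\|\tilde q\|^2+\|w\|^2$ and $\int a\cdot\tilde q+b\cdot p=\int z\,m(\beta_0-2u)$. Writing $2\beta_0=\frac23(\beta_0-2u)+\frac43\beta$ in \eqref{eq:I2}, we find
\[
\I(Z)=\|\tilde q+\tfrac13a\|^2+\|b+\tfrac13p\|^2+K+\tfrac43Y,\qquad
K\coloneqq\tfrac89\big(\|a\|^2+\|p\|^2\big)+\|w\|^2+3\|z\|^2.
\]
By \eqref{eq:Y},
\[
K\geq\frac{4\sqrt2}3\big(\|a\|\|w\|+\sqrt3\,\|p\|\|z\|\big)\geq\frac{1+\sqrt3}{\sqrt7}\cdot\frac43|Y|.
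\]
Hence $\I(Z)\geq\big(1-\frac{\sqrt7}{1+\sqrt3}\big)K\geq\frac1{32}\|Z\|^2$. This is the claim, since $|\tau|^2=18$.
\end{proof}

\section{Example: an unstable minimal coassociative}\label{s:unstable}
The proof of (ii) used the inequality $\|q\|\geq\|w\|$. This fails if $w$ is allowed to have poles, and normal fields of a branched cover behave as if they had poles at the branch points. We exploit this to prove Theorem \ref{thm:main}(iii).

Consider a semi-flat model and any plane $L\subset\R^4$. At each point of $B$ there is a unit vector $e_1$ for which $L$ is a complex line, and $d(u_{|L})=e^1\otimes\vol_L$. So $S\coloneqq\{u_{|L}=0\}$ is a transversely cut out surface with normal $e_1$, and $S\times L$ is a coassociative on which $\tau$ vanishes.

\begin{definition}
A closed disc $\Omega\subset S$ is \emph{negative} if there exist $\xi\in L^*\setminus\{0\}$, a function $z_0$ supported in the interior of $\Omega$, and a smooth map $w_0:\Omega\to\R^4/L$, with the following property. For $z=z_0\cos\xi(x)$ and $w=w_0\sin\xi(x)$, the integrand of \eqref{eq:I2}, averaged over $x\in L$, has negative integral over $\Omega$ with respect to $c\vol_S$.
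\end{definition}

No boundary condition is imposed on $w_0$. The existence of a negative disc persists under small perturbations of $L$, and of $u$ in $C^\infty_{\mathrm{loc}}$. We may also perturb $\xi$.

\paragraph{A negative disc.}
Write $\R^4=V_1\oplus V_2$, where each $V_i$ is a copy of $\R^2$ with area form $\varpi_i=\det$, and let $\mu=\varpi_1\w\varpi_2$. A matrix $A$ defines a 2-form $\beta_A$ which vanishes on each $V_i$ and satisfies $\beta_A(v_1,v_2)=\det(Av_1,v_2)$ for $v_i\in V_i$. Since $\langle\beta_A,\beta_A\rangle=-\det A$, this identifies $\SL(2,\R)$ with $\HH^{2,1}$. A complete maximal surface $X\subset\SL(2,\R)$ yields a complete maximal immersion of $B\coloneqq X\times\R$,
\begin{equation}\label{eq:product}
u(A,t)=\sqrt{\tfrac23}\,\beta_A+\sqrt{\tfrac13}\,\big(e^{2t}\varpi_1-e^{-2t}\varpi_2\big).
\end{equation}
Indeed, the induced metric is $\frac23g_X+\frac43dt^2$, so $\Delta u=3u$. We identify $\mathbb PV_i$ with $\R\cup\{\infty\}$, and write $L=(l_1,l_2)$ for the sum of two lines $l_i\subset V_i$. For such a plane, $S=\{A\in X:Al_1=l_2\}\times\R$.

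\begin{lem}\label{l:disc}
The surface $S$ defined by the following data contains a negative disc:
\[
X_\infty\coloneqq\left\{\frac1{\sqrt2}\begin{pmatrix}e^{s_1}&-e^{s_2}\\e^{-s_2}&e^{-s_1}\end{pmatrix}:s_1,s_2\in\R\right\},\qquad L_\infty\coloneqq(1,0).
\]
\end{lem}
\begin{proof}
The surface $X_\infty$ is complete, flat and maximal, and $S$ is given by $s_1=s_2=s$. Let $x^1,y^1$ be the coordinates on $V_1$ dual to $(1,\pm1)/\sqrt2$. Let $x^2,y^2$ be those on $V_2$ dual to $(0,1),(1,0)$. Then $L_\infty=\{y=0\}$, and along $S$
\[
\sqrt3\,u=-e^{2t}dx^1\w dy^1+e^{-2t}dx^2\w dy^2-\sqrt2\,e^sdx^2\w dy^1-\sqrt2\,e^{-s}dx^1\w dy^2.
\]
The metric on $S$ is $\frac23ds^2+\frac43dt^2$. The image of $B$ is an orbit of the diagonal subgroup of $\SL(4,\R)$, and the fibre metric at $s_1=s_2=t=0$ is the standard one. So, along $S$, the coordinate vectors of $x^1,x^2,y^1,y^2$ are orthogonal, of lengths $e^t,e^{s-t},e^t,e^{-s-t}$. Hence $c=e^s$ and
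\[
\beta_0=\big(3-\tfrac32\partial_s^2-\tfrac34\partial_t^2+\tfrac32\partial_s\big)u=-\sqrt6\,e^sdx^2\w dy^1.
\]
Let $\chi(s)$ vanish at the endpoints of $[0,R]$, and set
\[
z=-\sqrt{\tfrac23}\,\chi\cos(\epsilon x^1),\qquad
w=\frac{\sin(\epsilon x^1)}\epsilon\Big((1+e^{-s})\partial_{y^1}+\tfrac1{\sqrt2}e^{2t}\partial_{y^2}\Big).
\]
Then $q=0$. Up to the common factor $\cos^2(\epsilon x^1)$,
\[
|b|^2+3z^2=(\chi+\chi')^2+2\chi^2,\quad|p|^2=(1+e^{-s})^2+\tfrac12e^{-2s},\quad2z\,m(\beta_0)=-4\chi(1+e^{-s}).
\]
These terms are independent of $t$. After an integration by parts, the integral of their sum against $e^sds$ is
\[
\int_0^R\Big(e^s\big(\chi'^2+2(1-\chi)^2-1\big)+2-4\chi+\tfrac32e^{-s}\Big)ds.
\]
For $\chi=\min\{s,1\}(1-e^{s-R})$ this equals $-2R+O(1)$. Fix $R$ so that it is negative, and approximate $\chi$ by a smooth function supported in $(0,R)$. Now take a long interval of values of $t$, and cut $z$ off near its ends; this costs a bounded amount. Finally choose $\epsilon$ so small that $|a|^2=O(\epsilon^2)$ does not affect the sign. The resulting rectangle is a negative disc.
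\end{proof}

\paragraph{The ambient manifold.}
The boundary of $\PSL(2,\R)$ consists of projective classes of rank one matrices. Taking kernel and image identifies it with $\mathbb PV_1\times\mathbb PV_2$. We need two known facts.
\begin{enumerate}[$\bullet$]
\item The graph of an orientation-preserving circle homeomorphism $\varphi$ bounds a unique complete maximal surface $X$. If such graphs converge in the Hausdorff sense to the boundary of a complete maximal surface, then the surfaces converge to it in $C^\infty_{\mathrm{loc}}$ \cite{SST}.
\item If $\varphi$ conjugates two Fuchsian representations $\rho_1,\rho_2$ of a closed surface group, then this group acts freely, properly and cocompactly on $X$ by $A\mapsto\rho_2A\rho_1^{-1}$ \cite{Mess,SST}.
\end{enumerate}
Our representations are obtained by bending inside an arithmetic group, a device used to construct thin groups, cf.~\cite{BL}.

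\begin{prop}\label{prop:ambient}
There exist a maximal immersion $u:B\to\HH^{3,2}$, a lattice $\Lambda\subset\R^4$, a splitting $\R^4=L\oplus L'$ into rational planes, and groups $\Gamma'\subset\Gamma\subset\SL(\Lambda)$, such that:
\begin{enumerate}[1.]
\item $\Gamma$ acts freely, properly and cocompactly on $B$, and $u$ is equivariant;
\item $\Gamma'\cong\Z^2$ acts on $L$ and on $L'$ non-trivially, by positive diagonal matrices of determinant one;
\item $S/\Gamma'$ is a torus, and $S$ contains a negative disc.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal D\subset M_2(\R)$ be an indefinite quaternion division algebra over $\Q$, and $\mathcal O$ an order in it. Let $\Pi$ be a torsion-free subgroup of finite index in the norm one units of $\mathcal O$. It is a closed surface group. Split it along a separating simple closed geodesic: $\Pi=\Pi_+*_{\langle\delta\rangle}\Pi_-$. We may assume that $\delta=\mathrm{diag}(r,r^{-1})$ with $|r|>1$, and that the limit set of $\Pi_\pm$ lies in $\pm[0,\infty]$.

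\smallskip\noindent\emph{Step 1: a quadratic field.}
Fix $\gamma_0\in\Pi_+\setminus\langle\delta\rangle$. Its four entries $\gamma_{ik}$ are non-zero, since it moves $\{0,\infty\}$ off itself. Set $\gamma_j\coloneqq\delta^j\gamma_0$. Its attracting and repelling fixed points $x_j^\pm$ are positive, and $x_j^+/x_j^-\to\infty$. Its dominant eigenvalue $r_j$ is a unit in a real quadratic field $k_j$.

We claim that $k_j\neq\Q(r)$ for large $j$. Indeed $r_j+r_j^{-1}=\gamma_{11}r^j+\gamma_{22}r^{-j}$, so $r_jr^{-j}\to\gamma_{11}$. The units of $\Q(r)$ are discrete in $\R^*$. If the claim failed, we would have $r_j=\gamma_{11}r^j$ for some $j$. Then $\gamma_{11}\gamma_{22}=1$, contradicting $\gamma_{12}\gamma_{21}\neq0$.

\smallskip\noindent\emph{Step 2: bending.}
Fix a large $j$ and write $k=k_j$. The subfield $k(\delta)\subset\mathcal D\otimes k$ is totally real and biquadratic. Choose a norm one unit $\upsilon$ of infinite order in its third quadratic subfield. Replacing it by a power, we may assume $\upsilon\in\mathcal O\otimes\mathcal O_k$. The Galois involutions over $k$ and over $\Q(\delta)$ both invert $\upsilon$. So $\upsilon$ has reduced norm one, and the two embeddings $\mathcal D\otimes k\to M_2(\R)$ extending that of $\mathcal D$ send it to mutually inverse diagonal matrices.

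Define $\rho:\Pi\to(\mathcal O\otimes\mathcal O_k)^*$ to be the inclusion on $\Pi_+$ and conjugation by $\upsilon^l$ on $\Pi_-$, where $l\in\Z$. Its two real forms $\rho_1,\rho_2$ are Fenchel--Nielsen twists of $\Pi$ by opposite amounts, so they are Fuchsian. Let $\varphi$ conjugate them. Let $X$ be the corresponding maximal surface, lifted to $\SL(2,\R)$, and define $u$ by \eqref{eq:product}. A subgroup $\Pi'\subseteq\Pi$ of index at most 2 preserves the lift.

Since $k$ embeds in $\mathcal D$, we have $\mathcal D\otimes k\cong M_2(k)$. The order $\mathcal O\otimes\mathcal O_k$ thus preserves a lattice $\Lambda\subset k^2\subset k^2\otimes_\Q\R=V_1\oplus V_2$, on whose factors $\Pi$ acts by $\rho_1,\rho_2$. A totally positive unit $\varepsilon\neq1$ of $k$ acts by the scalars $(\varepsilon,\varepsilon^{-1})$. It fixes $X$ pointwise and translates $t$. Hence $\Gamma\coloneqq\rho(\Pi')\times\langle\varepsilon\rangle$ satisfies 1.

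\smallskip\noindent\emph{Step 3: the torus.}
The element $\rho(\gamma_j)=\gamma_j$ has two eigenlines in $k^2$. The Galois conjugate of $r_j$ is $r_j^{-1}$, so their real spans are $L\coloneqq(x_j^+,x_j^-)$ and $L'\coloneqq(x_j^-,x_j^+)$. Then $\Gamma'\coloneqq\langle\gamma_j^2,\varepsilon\rangle$ satisfies 2.

We have $S=C\times\R$, where $C=\{A\in X:Ax_j^+=x_j^-\}$. In suitable eigenbases, the points of $C$ have the form $\pm\left(\begin{smallmatrix}e^\sigma&*\\0&e^{-\sigma}\end{smallmatrix}\right)$, and the induced metric is $d\sigma^2$. By completeness, $\sigma$ maps each component of $C$ onto $\R$. No two points of a complete spacelike surface are joined by a lightlike line, so $\sigma$ is injective on $C$. Since $\gamma_j^2$ translates $\sigma$ non-trivially, $S/\Gamma'$ is a torus whenever $S\neq\emptyset$.

\smallskip\noindent\emph{Step 4: the negative disc.}
The map $\varphi$ commutes with $\delta$ and fixes the limit set of $\Pi_+$ pointwise. On the limit set of $\rho_1(\Pi_-)$ it is a dilation $x\mapsto\vartheta x$, and the choice of $l$ makes $\vartheta>0$ as small as we wish. By monotonicity, $\varphi(x)/x$ is within a factor $r^2$ of $1$ for $x>0$, and of $\vartheta$ for $x<0$.

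Rescale $\mathbb PV_1$ by $1/x_j^+$ and $\mathbb PV_2$ by $(x_j^+x_j^-)^{-1/2}$. Let $j\to\infty$, choosing $l$ so that $\vartheta\leq x_j^-/x_j^+$. In the new coordinates $L\to(1,0)$, while $\varphi(x)/x$ tends uniformly to $\infty$ for $x>0$ and to $0$ for $x<0$. The graphs thus converge to
\[
(\{0\}\times[0,\infty])\cup([0,\infty]\times\{\infty\})\cup(\{\infty\}\times[-\infty,0])\cup([-\infty,0]\times\{0\}),
\]
which is the boundary of $X_\infty$. So $X\to X_\infty$, for a suitable choice of lifts. By Lemma \ref{l:disc}, $S$ contains a negative disc for large $j$.
\end{proof}

\paragraph{Branched covers.}
Fix these data and a negative disc $\Omega$. Replacing $\Gamma'$ by a subgroup of finite index, we may assume that $\Omega$ embeds in the torus $S_0\coloneqq S/\Gamma'$. The space $\R^4/L\cong L'$ defines a flat bundle $E$ of degree zero over $S_0$, with a flat area form. It has no non-zero flat sections on any finite branched cover.

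Through $\R^4/L\cong L^\perp$, the bundle $E$ also carries the complex structure $J$, which is not flat. This makes $S\times\R^4/L$ an almost complex manifold. We split the flat derivative into its complex linear and antilinear parts, $d=\partial+\bar\partial$. By \eqref{eq:table}, $q=\omega_2(\partial_3w-J\partial_2w)$ is essentially $\bar\partial w$. We shall use the Riemann--Roch theorem and the similarity principle for real-linear Cauchy--Riemann operators \cite{MS}.

\begin{lem}\label{l:curves}
Let $\pi:S'\to S_0$ be a double cover with $n\geq4$ branch points. After an arbitrarily small motion of these points, there is a closed complex linear $E$-valued $1$-form on $S'$ which is non-zero at all branch points and has rational cohomology class.
\end{lem}
\begin{proof}
Let $D\subset S'$ be the set of branch points. Let $\mathcal H^+$ and $\mathcal H^-$ be the spaces of closed $E$-valued 1-forms which are complex linear, respectively antilinear. They are the cokernels of $\partial$ and $\bar\partial$, and $H^1(S';E)=\mathcal H^+\oplus\mathcal H^-$ by Hodge theory. The flat area form and Stokes' theorem give $\|\partial w\|=\|\bar\partial w\|$, so both operators are injective. By Riemann--Roch, the same reasoning on the torus gives $H^1(S_0;E)=0$. All elements of $\mathcal H^\pm$ are therefore odd under the covering involution.
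\begin{enumerate}[1.]
\item No non-zero element of $\mathcal H^-$ vanishes on all of $D$. Indeed, it has exactly $-\chi(S')=n$ zeros, counted with positive multiplicities. Being odd, it has even multiplicity at each point of $D$.

\item Given $s\in D$, some element of $\mathcal H^+$ is non-zero at $s$. Otherwise, a non-zero Dirac mass at $s$ annihilates $\mathcal H^+$, so it equals $\partial w$ for a section $w$ with a simple pole at $s$. The Dirac mass is odd, since even 1-forms vanish at $s$. By injectivity $w$ is odd, so it vanishes at the other $n-1$ points of $D$. But $w$ solves a Cauchy--Riemann equation in the degree zero bundle $(E,-J)$, so it has exactly one zero. This is a contradiction.

\item A generic $\eta\in\mathcal H^+$ is thus non-zero at every point of $D$. Write $\eta=df$ on the universal cover. Then $(\pi,f)$ is an equivariant $J$-holomorphic immersion into $S\times\R^4/L$. The natural map from $E$ to its normal bundle is an isomorphism off $D$ and zero on $D$, and it intertwines $\bar\partial$ with the normal linearized operator. An element of the cokernel of the latter thus defines an element of $\mathcal H^-$ vanishing on $D$. By 1, the normal operator is surjective.

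\item Replace $\eta$ by a nearby closed form. Pulling back $J$ to a fixed disc bundle over $S'$, by tubular neighbourhoods of the corresponding equivariant immersions, we get a smooth family of almost complex structures. By the implicit function theorem, every class near $[\eta]$ is realized by a nearby equivariant $J$-holomorphic immersion. Its projection to $S_0$ is a holomorphic double cover with nearby branch points. Rational classes are dense, so the lemma follows.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\xi,z_0,w_0$ be the data of the negative disc. Perturbing $\xi$, we may assume it takes values in $2\pi\Z$ on some integer multiple $\Lambda_L$ of $\Lambda\cap L$. Shrinking $\Omega$ slightly, we may assume $\Omega=\{|\zeta|\leq1\}$ for a conformal coordinate $\zeta$ on a larger disc, in which $w_0$ is compactly supported.

\smallskip\noindent\emph{Step 1: the variation.}
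Let $n$ be even and let $\zeta_1,\dots,\zeta_n$ be the $n$-th roots of unity. Let $S'$ be the double cover of $S_0$ which is trivial outside the larger disc and, over it, is the Riemann surface of
\[
\Phi\coloneqq\prod_i(1-\zeta/\zeta_i)^{-1/2}=(1-\zeta^n)^{-1/2}.
\]
As $n\to\infty$, we have $\Phi\to\pm1$ on the two sheets over $|\zeta|<1$ and $\Phi\to0$ over $|\zeta|>1$, locally smoothly. The convergence also holds in $L^2(\vol_S)$, because the mean of $|\Phi|^2$ on the circle $|\zeta|=R$ is at most $C(1+|\log|1-R||)$.

Set $z=\pm z_0\cos\xi(x)$ on the corresponding sheets, and $w=\Phi w_0\sin\xi(x)$, where $\Phi$ acts through $J$. Since $\Phi$ is holomorphic off $D$,
\[
\bar\partial(\Phi w_0)=(\mathrm{Re}\,\Phi)\,\bar\partial w_0+(\mathrm{Im}\,\Phi)\,\bar\partial(Jw_0).
\]
Let $\mathcal J$ be the integral in \eqref{eq:I2} for this pair $(z,w)$, taken over $S'\setminus D$ and $L/\Lambda_L$. As $n\to\infty$ it tends to a positive multiple of the integral defining the negative disc. Fix $n\geq4$ such that $\mathcal J<0$. This inequality persists under small motions of the $\zeta_i$, so we may assume that $S'$ carries a form $df$ as in Lemma \ref{l:curves}. We view $f$ as $L'$-valued. After scaling $f$ and adding a constant, its periods lie in $\Lambda\cap L'$.

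\smallskip\noindent\emph{Step 2: the submanifolds.}
For each positive integer $\ell$, consider the compact ERP manifold
\[
M_\ell\coloneqq(B\times\R^4)/(\Gamma\ltimes\ell^{-1}\Lambda).
\]
The map $(s,x)\mapsto(\pi(s),x+f(s)/\ell)$ descends to the compact manifold $(\widetilde{S'}\times L)/(\pi_1(S')\ltimes\Lambda_L)$. It is an immersion because $df\neq0$ on $D$. Call it $\Sigma_\ell$. Its tangent spaces are $J$-invariant subspaces of $e_1^\perp$, so it is coassociative. Its normal spaces project into $L^\perp\subset Q$, where $u$ vanishes, so it is minimal by Lemma \ref{l:algebra}.

Let $W$ be the normal component of $w$ along $\Sigma_\ell$. It is smooth: in a holomorphic coordinate $t$ centred at a branch point, the map from $E$ to the normal bundle is $t$ times a smooth map, and $\Phi$ has a simple pole. Set $Z\coloneqq ze_1+W$.

\smallskip\noindent\emph{Step 3: the limit $\ell\to\infty$.}
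Expand $\I(Z)=\I(ze_1)+2\I(ze_1,W)+\I(W)$. Over the support of $z$, the lifts of $\Sigma_\ell$ converge smoothly to $S\times L$. By \eqref{eq:I2}, the sum of the first two terms tends to $\int|a|^2+|b|^2+3z^2+2z\,m(\beta_0)$.

The field $W$ is tangent to the hypersurface $S\times\R^4$, on which $d\psi=3u\w\nu$ vanishes. Varying $\Sigma_\ell$ inside this hypersurface, \eqref{eq:expansion} gives $\I(W)=\int|d\iota_w\phi|^2\vol$. Off $D$, let $X_2,X_3$ be the lifts of $e_2,e_3$ which are tangent to $\Sigma_\ell$ and orthogonal to $L$. They are orthogonal, of squared length $\varrho=1+|\partial_2f|^2/\ell^2$. Evaluating $d\iota_w\phi$ on these vectors and on $L$, as in \eqref{eq:dalpha}, we find
\[
|d\iota_w\phi|^2\vol=\big(|p|^2+\varrho^{-1}|q_\ell|^2\big)\vol_S\w\vol_L,\qquad
q_\ell\coloneqq\omega_2(X_3w)-\omega_3(X_2w).
\]
In the coordinates $(s,x)$, the vector $X_i$ differs from $e_i$ by a vector in $L$ of length at most $C\sqrt{\varrho-1}$. Thus $|q_\ell-q|\leq C\sqrt{\varrho-1}\,|\Phi|$. The integrand is therefore bounded by $C|\Phi|^2$, and converges pointwise to $|p|^2+|q|^2$. By dominated convergence $\I(Z)\to\mathcal J<0$, so $\Sigma_\ell$ is unstable for large $\ell$.
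\end{proof}

\begin{remark*}
For $l\neq0$, the manifolds built in Proposition \ref{prop:ambient} are not locally homogeneous. Otherwise $X$ would have constant curvature. Its Hopf differential has zeros, so $X$ would be totally geodesic and $\rho_1,\rho_2$ would be conjugate.

For $l=0$, $X$ consists of trace-free matrices and the manifold is locally homogeneous; compare the compact example in \cite{Ball}. Let $R$ be the reflection equal to $1$ on $L$ and $-1$ on $L'$. Then $-R^*$ preserves $u(B)$, and $S\times L$ is the fixed set of the resulting isometry. Its quotient is a compact totally geodesic coassociative in a compact ERP manifold. Its moduli space has positive dimension, since $c^{-1}(e^{23}+e^{45})$ is closed. In particular, Theorem \ref{thm:main}(ii) is not vacuous.
\end{remark*}

\section{Example: other ambient manifolds}\label{s:examples}
We conclude by testing the hypotheses on $M$.

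\begin{example}
In an incomplete ERP manifold of positive type, a compact totally geodesic coassociative can be unstable.

Let $c(s)>0$ be real analytic, with period $s_0$ such that $2\cosh s_0\in\Z$. On $\R^2_{s,t}$ set
\[
f^4=c^{1/2}e^sdx^1,\quad f^5=c^{1/2}e^{-s}dx^2,\quad f^6=c^{-1/2}e^tdy^1,\quad f^7=c^{-1/2}e^{-t}dy^2.
\]
The map $u=\frac1{\sqrt2}(f^{46}+f^{57}+f^{47}-f^{56})$ is an isometric immersion $\R^2\to\HH^{3,2}$, with unit spacelike normal $f^{45}+f^{67}$. By the Cauchy--Kovalevskaya theorem it extends to a unique germ of maximal 3-fold $B$ tangent to this normal.

By uniqueness, the translations $s\mapsto s+s_0$ and $t\mapsto t+1$, combined with diagonal maps of $\R^4$, extend to automorphisms of $B\times\R^4$. Likewise $y\mapsto-y$, combined with the reflection of $B$ in $\R^2$, is an isometry. Its fixed set is $\R^2\times L$, where $L=\{y=0\}$. The choice of $s_0$ provides an invariant lattice $\Lambda_L\subset L$. Dividing by $\Z^2\ltimes\Lambda_L$, we obtain a compact totally geodesic coassociative.

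Put $k=1/c$. Given functions $\zeta(s),v(s)$, take $z=k\zeta\cos x^1$ and $w=\frac1{\sqrt2}v\sin x^1\,(e^{-t}\partial_{y^1}-e^t\partial_{y^2})$. By \eqref{eq:I1} and \eqref{eq:parts2}, the second variation averaged over $x$ is a positive multiple of
\[
\int_\R\Big((v'+v-e^{-s}k\zeta)^2+k(\zeta'-e^{-s}v)^2+6e^{-s}kv\zeta+3k\zeta^2\Big)ds.
\]
Take $v=e^{-|s|}$ and $\zeta=-\frac12e^{-2|s|}$, with $k=0$ for $s<0$ and $k=6e^{2s}$ for $s>0$. The integral is $2-\frac94<0$. It stays negative if we approximate $v,\zeta$ by smooth compactly supported functions, and then approximate $k$ in $L^2$ on their support by a positive trigonometric polynomial of large period $s_0$. Cutting off in $x$ over a large region, and replacing $\Lambda_L$ by a large multiple, we obtain a variation which decreases volume.
\end{example}

\begin{example}
Consider Fern\'andez's nilmanifold \cite{Fernandez}, in the notation of \cite[Section 6]{PR}. Here $de^6=e^{12}$, $de^7=e^{13}$, $\tau=e^{27}-e^{36}$ and $d\tau=2e^{123}$. The fibres are flat coassociative tori with coframe $e^4,\dots,e^7$. For $Z=\sum_{i=1}^3z_ie_i$, integrating by parts in \eqref{eq:PR} gives
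\[
\I(Z)=\int_\Sigma\sum_i|dz_i|^2-2z_2\,\partial_6z_1-2z_3\,\partial_7z_1.
\]
On Fourier modes of frequency $\xi$, this form has eigenvalues $|\xi|^2$ and $|\xi|^2\pm(\xi_6^2+\xi_7^2)^{1/2}$. For the integer lattice used in \cite{PR} we have $\xi\in2\pi\Z^4$. The fibres are therefore stable, and their only Jacobi fields are those tangent to $\mathcal M$. For the sublattice with coordinates in $n\Z$ we have $\xi\in\frac{2\pi}n\Z^4$, so the fibres are stable if and only if $n\leq6$.
\end{example}

\begin{remark*}
Some questions remain open. We do not know whether Theorem \ref{thm:main}(i) holds in all incomplete ERP manifolds, whether the submanifold in (iii) can be chosen embedded, or whether the range in Corollary \ref{cor:range} is optimal for non-compact $M$.
\end{remark*}

\end{document}
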